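\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Xo}{\mathring{\chi}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\spann}{\operatorname{span}}

\title{Point Counts and Singularities of Electroid Varieties}
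\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen, Smith, and Speyer recently proved that open electroid varieties are smooth and irreducible and that their closures are regular in codimension one. We strengthen both statements. Every open electroid variety is isomorphic to a principal open subset of an affine space, and we give a closed formula for its number of points over a finite field, as a signed sum of Kazhdan--Lusztig $R$-polynomials of the symmetric group. Its cohomology is of Hodge--Tate type, and its Euler characteristic is $0$ or $\pm1$ according to a parity rule. For closed electroid varieties we compute the dimension of every tangent space, and hence the singular locus. They are regular in codimension two, and in general not in codimension three. Together, these results determine the intersection cohomology of every closed electroid variety.
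\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kazhdan and Lusztig \cite{KL79,KL80}, two questions have been asked of stratifications modelled on the Bruhat decomposition. How many points does an open stratum have over $\FF_q$? Where, and how badly, is its closure singular? In the flag variety, open Richardson varieties are counted by the \textit{$R$-polynomials}, and the local intersection cohomology of Schubert varieties is given by the \textit{Kazhdan--Lusztig polynomials}. In type $A$, the tangent spaces of Schubert varieties were found by Lakshmibai and Seshadri \cite{LS}. Open positroid varieties are isomorphic to open Richardson varieties \cite{KLS}, so they too are counted by $R$-polynomials. This is the starting point of the work of Galashin and Lam on positroids and knots \cite{GL}.

Planar electrical networks \cite{CIM,CGV} give rise to another stratification of this kind. Lam \cite{Lam2018} defined \textit{electroid varieties} as linear sections of positroid varieties, indexed by pairings of $2n$ points. They partition a copy of the Lagrangian Grassmannian $\LG(n-1,2n-2)$ \cite{BGKT,CGS}. The work closest to ours is that of Shen, Smith, and Speyer \cite{SSS}. Their main theorem says, among other things, that this partition is a stratification, that the open strata are smooth and irreducible of the expected dimension, and that the closed strata are reduced and regular in codimension one.

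We answer both questions for all electroid varieties. The point count differs in kind from the positroid case. For $n=3$, the largest stratum has $q^3-2q^2+q-1$ points, and this polynomial lacks the symmetry that every $R$-polynomial has. We show that the count is always a signed sum of $R$-polynomials, indexed by pairings in which every strand joins an odd number to an even number.

The proof realizes an open electroid variety as a space of galleries in a flag variety, subject to the nonvanishing of $n$ Pfaffians. The symmetry group of this picture is a symplectic or odd symplectic group, as in the electrical Lie theory of Lam and Pylyavskyy \cite{LP}. We use the actions of the Weyl group and the Hecke algebra on its orbits, an idea developed for spherical varieties by Knop \cite{Knop} and Mars--Springer \cite{MS}; see also \cite{KS} for the orbits of $Sp_{2r}\subset GL_{2r+1}$. We combine this with an exactness argument in the style of Beilinson--Bezrukavnikov--Mirkovi\'c \cite{BBM}.

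For the singularities, we construct a smooth morphism to a homogeneous space with finitely many Borel orbits. After that the methods are classical. The tangent space computation follows \cite{LS,Carrell,Brion}, and similar methods were applied to other orbit closures indexed by matchings in \cite{McG,BP}. The recursion for intersection cohomology follows the argument for Schubert varieties in \cite{Springer}; see \cite{Marberg} for canonical bases in Hecke modules of this kind. Precise statements are collected in Theorem~\ref{Main}, which closes Section~2.

\section{Background}

\subsection{Pairings}\label{s:pairings}
A \emph{pairing} $\tau$ on $[2n]$ is a partition of $[2n]$ into $n$ \emph{strands} $(a,b)$, with \emph{left endpoint} $a$ smaller than \emph{right endpoint} $b$. Let $c(\tau)$ be the number of pairs of strands that cross, and let $r_{ij}(\tau)$ be the number of strands with $i\le a<b\le j$. Resolving crossings defines a poset graded by $c$, in which intervals of length two have four elements \cite{ALT,Lam2015}. We have
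\begin{equation}\label{e:order}
\sigma\le\tau\iff r_{ij}(\sigma)\ge r_{ij}(\tau)\text{ for all }i,j.
\end{equation}
This restates Lam's embedding of the poset in affine Bruhat order \cite{Lam2018}. Ordinary intervals suffice because the numbers of strands inside a cyclic interval and inside its complement differ by a constant.

If $\alpha,\beta$ are strands of $\sigma$ that do not cross, let $\sigma^{\alpha\beta}$ be obtained by replacing them with the two crossing strands on the same four points. For $\sigma\le\tau$, put
\[ e(\sigma,\tau):=\#\{\text{noncrossing pairs }\{\alpha,\beta\}\text{ of strands of }\sigma \mid \sigma^{\alpha\beta}\le\tau\}. \]

\begin{defn}[\bf Bipartite pairing]
A pairing $\sigma$ is \emph{bipartite} if each strand has one odd and one even endpoint. We write $d(\sigma)$ for the number of pairs of crossing strands whose left endpoints have the same parity.
\end{defn}

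For any pairing $\sigma$, define $w_\sigma\in S_n$ by $w_\sigma(r)=n+1-k$ when the $r$-th smallest left endpoint is joined to the $k$-th smallest right endpoint.

\subsection{Electroid varieties}\label{s:model}
Let $\kk$ be a field and let $V=\kk^{2n}$, with basis $e_1,\dots,e_{2n}$ and standard flag $V_j=\spann(e_1,\dots,e_j)$. Define an alternating form $\omega$ and a linear form $y$ on $V$ by
\[ \omega=\sum_{i=1}^{2n-1}e_i^*\wedge e_{i+1}^*,\qquad y=e_1^*. \]
We use the following description of the electroid space and its open strata:
\begin{align*}
\chi_n&=\{L\subset V \mid L\text{ is Lagrangian and }y(L)=0\},\\
\Xo_\tau&=\{L\in\chi_n\mid \dim L\cap\spann(e_{i+1},\dots,e_j)=r_{ij}(\tau)\text{ for all }1\le i\le j\le 2n\}.
\end{align*}
All varieties carry the reduced structure.

Here is the translation from \cite{CGS,SSS}. There, a point of $\chi_n$ is an $(n+1)$-plane $X$ in a space with basis $\varepsilon_1,\dots,\varepsilon_{2n}$, isotropic for the cyclic form $\sum_{i\bmod 2n}\varepsilon_i^*\wedge\varepsilon_{i+1}^*$. Such a plane contains $\varepsilon_2+\varepsilon_4+\dots+\varepsilon_{2n}$, so it is equivalent to $L=X\cap\ker\varepsilon_{2n}^*$. We rename $\varepsilon_i$ as $e_{i+1}$. Up to sign, the columns of the corresponding point of $\Gr(n-1,2n)$ are the classes of the $\varepsilon_i$ modulo $X$. If that point has bounded affine permutation $i\mapsto\tau(i)-1$, then columns $i,\dots,j-1$ have corank $r_{ij}(\tau)$, and these numbers determine $\tau$.

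\begin{thm}\cite{SSS}\label{t:SSS}
Over $\CC$, the closed electroid variety $\chi_\tau$ is reduced and irreducible of dimension $c(\tau)$. It is the closure of $\Xo_\tau$, and equals $\bigsqcup_{\sigma\le\tau}\Xo_\sigma$.
\end{thm}

\subsection{The Hecke algebra}
Let $\cH_m$ be the Hecke algebra of $S_m$, with generators $T_1,\dots,T_{m-1}$ satisfying $(T_i-q)(T_i+1)=0$. Write $\overline{T}_w=(T_{w^{-1}})^{-1}$ for the product of the $T_i^{-1}$ along a reduced word for $w$. The \emph{$R$-polynomials} of \cite{KL79} are determined by
\begin{equation}\label{e:R}
T_w=\sum_{v\le w}R_{v,w}(q)\,q^{\ell(v)}\,\overline{T}_v .
\end{equation}
We have $R_{v,w}=0$ unless $v\le w$, and $R_{v,w}(1)=\delta_{v,w}$.

\subsection{Oriented pairings}\label{s:oriented}
An \emph{oriented pairing} is a partition of $[2n]$ into $n$ arrows $\alpha=(a_\alpha\to b_\alpha)$, with \emph{tail} $a_\alpha$ and \emph{head} $b_\alpha$. We regard a pairing as an oriented pairing by directing each strand from left to right. The crossing number extends by
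\[ c(\tau)=\binom n2-\#\{(\alpha,\beta)\mid b_\beta<a_\alpha\}-\#\{(\alpha,\beta)\mid a_\alpha<a_\beta,\ b_\beta<b_\alpha\}, \]
where $\alpha=\beta$ is allowed. The group $S_{2n}$ acts on oriented pairings, and each simple reflection changes $c$ by $\pm1$. The only oriented pairing that no simple reflection lowers is $\theta_0=\{2n+1-b\to b\mid b\in[n]\}$.

Define polynomials $P_{\sigma,\tau}(q)$ recursively, starting from $P_{\sigma,\theta_0}=\delta_{\sigma,\theta_0}$. For $\tau\ne\theta_0$, choose a simple reflection $s$ with $c(s\tau)<c(\tau)$. Write $\{\sigma,s\sigma\}=\{\sigma^-,\sigma^+\}$ with $c(\sigma^-)<c(\sigma^+)$, and set
\begin{equation}\label{e:P}
Q_\sigma=P_{\sigma^-,s\tau}+qP_{\sigma^+,s\tau},\qquad
P_{\sigma,\tau}=Q_\sigma-\sum_{c(\rho)<c(\tau)}\mu_\rho\,q^{(c(\tau)-c(\rho))/2}P_{\sigma,\rho},
\end{equation}
where $\mu_\rho$ is the coefficient of $q^{(c(\tau)-c(\rho))/2}$ in $Q_\rho$. Section~\ref{s:IH} shows that the result does not depend on the choices.

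\subsection{Main results}

\begin{thm}\label{Main}
Let $\tau$ be a pairing on $[2n]$. In (3)--(6) the ground field is $\CC$.
\begin{enumerate}
\item There is a polynomial $f_\tau$ with integer coefficients such that, over every field, $\Xo_\tau$ is isomorphic to the open subset $\{f_\tau\ne0\}$ of $\bA^{c(\tau)}$.

\item For every prime power $q$, the number of $\FF_q$-points of $\Xo_\tau$ is
\[ N_\tau(q):=\sum_\sigma(-q)^{d(\sigma)}R_{w_\sigma,w_\tau}(q), \]
where $\sigma$ runs over the bipartite pairings with the same right endpoints as $\tau$.

\item The mixed Hodge structure on $H^*(\Xo_\tau,\QQ)$ is of Hodge--Tate type. The Euler characteristic of $\Xo_\tau$ is $(-1)^{c(\tau)}$ if $\tau$ is bipartite, and $0$ otherwise.

\item Let $\sigma\le\tau$ and $L\in\Xo_\sigma$. The tangent space of $\chi_\tau$ at $L$ has dimension $c(\sigma)+e(\sigma,\tau)$. The variety $\chi_\tau$ is smooth at $L$ if and only if it is rationally smooth at $L$, if and only if $e(\sigma,\tau)=c(\tau)-c(\sigma)$.

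\item Closed electroid varieties are regular in codimension two. For every $n\ge4$, one of them is singular in codimension three.

\item The local intersection cohomology of $\chi_\tau$ along $\Xo_\sigma$ vanishes in odd degrees, and its dimension in degree $2j$ is the coefficient of $q^j$ in $P_{\sigma,\tau}$. The global intersection cohomology also vanishes in odd degrees, and
\[ \sum_j\dim IH^{2j}(\chi_\tau,\QQ)\,q^j=\sum_{\sigma\le\tau}N_\sigma(q)P_{\sigma,\tau}(q). \]
\end{enumerate}
\end{thm}

\section{An Open Embedding into Affine Space}

In this section $\kk$ is any field.

\subsection{Nondegenerate subspaces}
A \emph{marked space} is a vector space $S$ with an alternating form $\omega$ and a linear form $y$. Isometries are required to preserve both. Extend $\omega$ to $\widehat S=\kk e_0\oplus S$ by $\omega(e_0,s)=y(s)$.

\begin{defn}[\bf Nondegenerate marked space]
A marked space $S$ is \emph{nondegenerate} if $\omega$ is nondegenerate on whichever of $S$ and $\widehat S$ has even dimension. A flag is nondegenerate if all of its members are.
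\end{defn}

Nondegeneracy of a subspace is the nonvanishing of a Pfaffian, which is a linear form in its Pl\"ucker coordinates. A space of odd dimension is nondegenerate exactly when the radical of $\omega$ is a line on which $y\neq0$. The standard flag $V_\bullet$ is nondegenerate.

\begin{lem}\label{l:rigid}
Let $S\subset S'$ be nondegenerate marked spaces with $\dim S'/S=1$.
\begin{enumerate}
\item If $S\subset S''$ is another such pair, a unique isometry $S'\to S''$ extends the identity of $S$.
\item The map $\lambda\mapsto\lambda^\perp\cap S$ is a bijection from the lines $\lambda\subset S'$ with $y(\lambda)=0$ and $\lambda\not\subset S$ to the nondegenerate hyperplanes of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\dim S$ is even. There is a unique $e\in S'$ with $\omega(S,e)=0$ and $y(e)=1$. These conditions determine the forms on $S'=S\oplus\kk e$, which proves (1). The lines in (2) are spanned by the vectors $e+s$ with $s\in S$ and $y(s)=-1$. Such a line maps to $s^\perp\cap S$, whose radical is $\kk s$. Each nondegenerate hyperplane occurs once.

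Suppose that $\dim S$ is odd. Then $S=\kk v\oplus S^0$, where $v$ spans the radical, $y(v)=1$, and $S^0=S\cap\ker y$ is symplectic. The orthogonal complement of $S^0$ in $S'$ is a symplectic plane containing $v$. Hence there is a unique $e\in S'$ with $y(e)=0$ and $\omega(s,e)=y(s)$ for all $s\in S$, which proves (1). The lines in (2) are spanned by the vectors $e+s$ with $s\in S^0$. Such a line maps to the kernel of $y+\omega(\cdot,s)$ on $S$. This gives each hyperplane not containing $v$ exactly once, and these are the nondegenerate ones.
\end{proof}

By induction, any two marked spaces of equal dimension with nondegenerate complete flags are related by a unique isometry that matches the flags.

\subsection{The type of a Lagrangian}\label{s:type}
Let $\cX$ be the variety of pairs $(L,\varphi)$, where $L\subset V$ has dimension $n$ and $\varphi:V/L\times L\to\kk$ is a perfect pairing. A Lagrangian $L$ gives a point of $\cX$, with $\varphi$ induced by $\omega$.

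A complete flag $F$ in $V$ induces flags in $L$ and $V/L$, and through $\varphi$ the latter gives a second flag in $L$. Choose a basis of $L$ adapted to both flags, and lift the dual basis of $V/L$. We obtain a basis $u_1,\dots,u_{2n}$ adapted to $F$ and an oriented pairing $\theta$ such that
\begin{equation}\label{e:normal}
L=\spann(u_{b_\beta}\mid\beta\in\theta),\qquad\varphi(u_{a_\alpha},u_{b_\beta})=\delta_{\alpha\beta}.
\end{equation}
The number of arrows $a\to b$ with $a\ge i$ and $b\le j$ is $\dim(L\cap F_j\cap F_{i-1}^\perp)$. So $\theta$ is unique, and we call it the \emph{type} of $(L,\varphi)$ relative to $F$.

We have $\ker y\cap V_j\cap V_{i-1}^\perp=\spann(e_{i+1},\dots,e_j)$, which is zero for $i\ge j$. Thus the type of any $L\in\chi_n$ relative to $V_\bullet$ has all arrows pointing right, and $\Xo_\tau$ is the set of $L\in\chi_n$ of type $\tau$.

\subsection{Galleries}\label{s:galleries}
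Let $b_1<\dots<b_n$ be the right endpoints of $\tau$. Reading $[2n]$ from left to right, call a strand \emph{open} if we have passed its left endpoint but not its right endpoint. Just before $b_k$ there are $h_k=b_k-2k+1$ open strands. Suppose that the one ending at $b_k$ is the $i_k$-th of them in the order of left endpoints. Then
\[ h_k\le n-k+1,\qquad h_{k+1}\ge h_k-1,\qquad h_n=1,\qquad c(\tau)=\sum_k(h_k-i_k). \]
Pairings with these right endpoints correspond bijectively to sequences with $1\le i_k\le h_k$.

An \emph{$i$-pencil} is a projective line of flags that agree except in dimension $i$. For flags $F,F'$ and $i\le h$, write $F\xrightarrow{i,h}F'$ if there is a hyperplane $S\subset F_h$ with $F_{i-1}\subset S$ and $F_i\not\subset S$ such that
\[ F'_j=S\cap F_{j+1}\quad(i-1\le j<h),\qquad F'_j=F_j\quad\text{otherwise}. \]
Then $S=F'_{h-1}$. Equivalently, $F'$ is reached from $F$ by moving to a different flag in an $i$-pencil, then in an $(i+1)$-pencil, and so on up to an $(h-1)$-pencil.

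\begin{prop}\label{p:gallery}
The variety $\Xo_\tau$ is isomorphic to the variety of chains
\[ V_\bullet=F^0\xrightarrow{i_1,h_1}F^1\xrightarrow{i_2,h_2}\cdots\xrightarrow{i_n,h_n}F^n \]
in which $F^k_{h_k-1}$ is nondegenerate for every $k$.
\end{prop}

\begin{proof}
Let $\theta$ be a pairing on $[2r]$, with $r\le n$, whose first right endpoint belongs to the strand $(i,h+1)$. Let $\theta'$ be the pairing on $[2r-2]$ left after deleting this strand. Let $F$ be a flag in $V$ with $F_j$ nondegenerate for $j\ge h$. Write $Z(\theta,F)$ for the set of Lagrangians of $F_{2r}$ that are killed by $y$ and have type $\theta$ relative to $F$. It suffices to identify $Z(\theta,F)$ with
\[ \{(F',L')\mid F\xrightarrow{i,h}F',\ F'_{h-1}\text{ nondegenerate},\ L'\in Z(\theta',F')\}, \]
since we can then repeat the step for $(\theta',F')$.

Let $S\subset F_h$ be a nondegenerate hyperplane containing $F_{i-1}$ but not $F_i$. Let $F'$ be the associated flag, and let $\lambda\subset F_{h+1}$ be the line given by Lemma~\ref{l:rigid}(2). The marked space $W=(\lambda^\perp\cap F_{2r})/\lambda$ has a complete flag formed by the images of the spaces $\lambda^\perp\cap F_j$. This flag begins with an isometric copy of $F'_0\subset\dots\subset F'_{h-1}=S$. Its later members $(\lambda^\perp\cap F_j)/\lambda$ are nondegenerate, by symplectic reduction of $F_j$ or $\widehat F_j$. By Lemma~\ref{l:rigid}(1), the identity of $S$ extends to a unique isometry $W\to F'_{2r-2}$ matching the flags.

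Given $L\in Z(\theta,F)$, take a basis as in \eqref{e:normal}. Then $\lambda=L\cap F_{h+1}$ is spanned by $u_{h+1}$, and $\lambda^\perp\cap F_{2r}$ is spanned by the $u_j$ with $j\ne i$. So $S=\lambda^\perp\cap F_h$ is as above, and $L/\lambda\subset W$ has type $\theta'$. This defines $(F',L')$.

Conversely, given $(F',L')$, let $L$ be the preimage of $L'$ in $\lambda^\perp\cap F_{2r}$. It is Lagrangian and killed by $y$. Since $\theta'$ has no right endpoint in $[h-1]$, we have $L'\cap S=0$, and hence $L\cap F_h=0$. So the first head in the type of $L$ is $h+1$. Its tail is the least $j$ with $F_j\not\subset\lambda^\perp$, namely $i$. Deleting this arrow leaves $\theta'$, so $L$ has type $\theta$.

The two constructions are mutually inverse. They use only kernels, images, and inverses of linear maps of constant rank, so they are morphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.1 (Open Embedding)]
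Let $g_j(x)$ be the identity matrix with the block $\left[\begin{smallmatrix}x&1\\1&0\end{smallmatrix}\right]$ in rows and columns $j,j+1$. Represent a flag by the columns of a matrix $g$. The other flags of its $j$-pencil are then represented by $g\,g_j(x)$, for $x\in\bA^1$. So the chains in Proposition~\ref{p:gallery}, without the nondegeneracy conditions, form an affine space of dimension $\sum(h_k-i_k)=c(\tau)$. Take $f_\tau$ to be the product of the $n$ Pfaffians that express these conditions.
\end{proof}

\begin{eg}\label{e:n=3}
For $\tau=(1,4),(2,5),(3,6)$, the product $g_1(x_1)g_2(x_2)g_1(x_3)$ gives $f_\tau=(1-x_2)(x_1x_3+x_2)$. This is nonzero at $q^3-2q^2+q-1$ points of $\FF_q^3$. The bipartite pairings with right endpoints $4,5,6$ are $(1,6),(2,5),(3,4)$ and $\tau$ itself. They contribute $R_{123,321}=q^3-2q^2+2q-1$ and $-q$ to $N_\tau(q)$.
\end{eg}

\section{Point Counts and their Consequences}

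Since $h_k\le n$, we may regard the flags in Proposition~\ref{p:gallery} as flags in $V_n$. Let $\Fl$ be the flag variety of $V_n$, let $O\subset\Fl$ be the set of nondegenerate flags, and let $K$ be the isometry group of $V_n$. By Lemma~\ref{l:rigid}, $K$ acts simply transitively on $O$ over every field. Throughout the section we fix the right endpoints, and hence the numbers $h_k$.

\subsection{Inverting the crossings}
The algebra $\cH_n$ acts on functions on $\Fl(\FF_q)$: the value of $T_if$ at $F$ is the sum of $f$ over the other flags of the $i$-pencil of $F$. Thus
\begin{equation}\label{e:inverse}
(T_i^{-1}f)(F)=q^{-1}\sum_{F'\text{ in the $i$-pencil of }F}f(F')\;-\;f(F).
\end{equation}
Let $E_m$ be multiplication by the indicator function of $\{F\mid F_m\text{ nondegenerate}\}$. It commutes with $T_i$ for $i\ne m$. For $X_k\in\cH_{h_k}$, put
\[ \langle X_1,\dots,X_n\rangle=\big(E_{h_n-1}X_n\cdots E_{h_1-1}X_1\mathbf 1_O\big)(V_\bullet). \]
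When $X_k=T_{h_k-1}\cdots T_{i_k}$, this counts chains as in Proposition~\ref{p:gallery} that start anywhere in $O$ and end at $V_\bullet$. Every such chain starting in $O$ also ends in $O$, because $F^k_j$ is nondegenerate for all $j\ge h_k-1$. Translating by $K$, we see that the count is $\#\Xo_\tau(\FF_q)$.

The main point of this section is that the bracket becomes a monomial, or zero, when every $T_i$ is inverted.

\begin{prop}\label{p:negative}
Let $\sigma$ be the pairing given by the sequence $(i_k)$, and let $X_k=T_{h_k-1}^{-1}\cdots T_{i_k}^{-1}$. Then $q^{c(\sigma)}\langle X_1,\dots,X_n\rangle$ equals $(-q)^{d(\sigma)}$ if $\sigma$ is bipartite, and $0$ otherwise.
\end{prop}

We first deduce the point count from this proposition.

\begin{proof}[Proof of Theorem \ref{Main}.2 (Point Count)]
Every $w\in S_n$ has a unique factorization $w=c_n\cdots c_1$ with $c_k=s_{n-k}\cdots s_{i_k}$ and $1\le i_k\le n-k+1$, and this factorization is reduced. If $i_k\le h_k$ for all $k$, then $w=w_\sigma$ for the pairing $\sigma$ given by $(i_k)$. Define a linear form $\Phi$ on $\cH_n$ by $\Phi(T_{w_\sigma})=\#\Xo_\sigma(\FF_q)$ for these pairings, and $\Phi(T_w)=0$ for all other $w$.

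Put $D_k=T_{n-k}\cdots T_{h_k}$. We claim that for any $X_k\in\cH_{h_k}$,
\begin{align}
\Phi(D_nX_n\cdots D_1X_1)&=\langle X_1,\dots,X_n\rangle,\label{e:Phi1}\\
\Phi(\cH_{n-k}\,T_{n-k}\cdots T_j\,D_{k-1}X_{k-1}\cdots D_1X_1)&=0\qquad\text{if }h_k<j\le n-k+1.\label{e:Phi2}
\end{align}
Indeed, write $X_1=\sum_iY_iT_{h_1-1}\cdots T_i$ with $Y_i\in\cH_{h_1-1}$. Each $Y_i$ commutes with $D_1$ and $E_{h_1-1}$ and lies in $\cH_{h_2}$, so it can be absorbed into $X_2$. Repeating this reduces \eqref{e:Phi1} to the case $X_k=T_{h_k-1}\cdots T_{i_k}$ treated above. In \eqref{e:Phi2}, the factor left over after $k-1$ steps lies in $\cH_{h_k}$. It commutes with $T_{n-k}\cdots T_j$ and is absorbed into $\cH_{n-k}$. What remains is a combination of elements $T_w$ with $i_k=j>h_k$.

Now expand $\overline T_w=\overline T_{c_n}\cdots\overline T_{c_1}$, starting with $k=1$ and using $T_i^{-1}=q^{-1}T_i+q^{-1}-1$. A subword of $T_{n-k}\cdots T_i$ lies in $\cH_{n-k}T_{n-k}\cdots T_j$ for some $j\ge i$, with $j>i$ if the subword is proper. So if $i_k>h_k$, then \eqref{e:Phi2} gives $\Phi(\overline T_w)=0$. If $i_k\le h_k$, then \eqref{e:Phi2} lets us replace $\overline T_{c_k}$ by $q^{-(n-k+1-h_k)}D_k\,T_{h_k-1}^{-1}\cdots T_{i_k}^{-1}$ and pass to the next $k$.

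By \eqref{e:Phi1} and Proposition~\ref{p:negative}, we conclude that $q^{\ell(w)}\Phi(\overline T_w)$ is $(-q)^{d(\sigma)}$ if $w=w_\sigma$ with $\sigma$ bipartite, and is zero otherwise. Applying $\Phi$ to \eqref{e:R} with $w=w_\tau$ gives the formula.
\end{proof}

The next three subsections prove Proposition~\ref{p:negative}. We show that the functions involved come from perverse sheaves, which lets us read off their supports from a computation at $q=1$. The supports then force their values.

\subsection{Some orbits on the flag variety}\label{s:orbits}
We work over $\overline{\FF}_q$. For $1\le i\le n-2$, let $\Fl_{[i]}$ be the set of flags that agree with $V_\bullet$ outside dimensions $i$ and $i+1$. We view such a flag $F$ as a point $z$ on a line $M$ in the plane $\PP(V_{i+2}/V_{i-1})$. Let
\[ z_0=\spann(e_i+e_{i+2}),\qquad M_0=\spann(e_{i+1},e_{i+2}). \]
Computing the two Pfaffians shows that $F_i$ is degenerate exactly when $z\in M_0$, and that $F_{i+1}$ is degenerate exactly when $z_0\in M$.

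If $y(u)=0$, then $K$ contains the transvections $v\mapsto v+t\,\omega(v,u)u$. Those with $u=e_{i+1}$ and $u=e_{i+2}$ preserve $\Fl_{[i]}$, fix the vector $e_i+e_{i+2}$, and generate the action of $SL_2$ on $M_0$. This $SL_2$ has the following six orbits on $\Fl_{[i]}$, over $\FF_q$ as well as over $\overline{\FF}_q$:
\[
\begin{array}{ll}
A:\ z\notin M_0,\ z_0\notin M, & C_0:\ z\in M_0,\ z_0\in M,\\
A_1:\ z\in M_0,\ z_0\notin M,\ M\ne M_0,\qquad & C_1:\ M=M_0,\\
A_2:\ z\notin M_0,\ z_0\in M,\ z\ne z_0, & C_2:\ z=z_0.
\end{array}
\]
The stabilizer of $\Fl_{[i]}$ in $K$ acts freely on $A$, so it is generated by these transvections. Hence the six sets lie in different $K$-orbits. Counting $\FF_q$-points, the pencils in $\Fl_{[i]}$ are made up as follows:
\begin{equation}\label{e:pencils}
\begin{array}{llll}
i\text{-pencils:}&qA+A_1,&(q-1)A_2+C_0+C_2,&(q+1)C_1;\\
(i+1)\text{-pencils:}&qA+A_2,&(q-1)A_1+C_0+C_1,&(q+1)C_2.
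\end{array}
\end{equation}

Let $\psi_0=(1,0,1,0,\dots)\in(\mathbb Z/2)^n$ be the list of parities of $1,\dots,n$. For a rearrangement $\psi$ of $\psi_0$, place $e_1,e_3,\dots$ in order at the positions of the ones, and $e_2,e_4,\dots$ in order at the positions of the zeros. Let $F(\psi)$ be the resulting flag, and $O_\psi$ its $K$-orbit. If $\psi$ and $\psi_0$ have equally many ones in their first $m$ positions, then $F(\psi)_m=V_m$. Otherwise $F(\psi)_m$ is degenerate, because the relevant even-dimensional space is a direct sum of two isotropic subspaces of unequal dimension.

Let $\pi_i$ be the $\PP^1$-bundle whose fibers are the $i$-pencils. On the Grothendieck group of constructible $\overline{\QQ}_\ell$-complexes on $\Fl$, put $t_i=\pi_i^*\pi_{i*}-1$. This operator is pull-push with compact supports along the variety of pairs of distinct flags in a common $i$-pencil. So the $t_i$ satisfy the braid relations. Also $t_i^2=1$, since $\pi_{i*}\pi_i^*=2$. We obtain an action of $S_n$. Write $[\psi]$ for the class of the constant sheaf on $O_\psi$, extended by zero.

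\begin{lem}\label{l:K0}
We have $t_i[\psi]=[s_i\psi]$ if $\psi_i\ne\psi_{i+1}$, and $t_i[\psi]=-[\psi]$ if $\psi_i=\psi_{i+1}$.
\end{lem}

\begin{proof}
If a $K$-orbit meets an $i$-pencil in a single point, then $\pi_i$ maps it finitely and bijectively onto its image. So $\pi_{i!}$ takes its constant sheaf to the constant sheaf on the image.

Suppose $\psi_i\ne\psi_{i+1}$. Let $e_p$ and $e_r$, with $p<r$, be the basis vectors in positions $i$ and $i+1$ of $F=F(\psi)$, in some order. Then
\[ F_{i-1}=\spann(e_1,\dots,e_{p-1},\,e_{p+1},e_{p+3},\dots,e_{r-2}). \]
Take $u=e_{p+1}+e_{p+3}+\dots+e_r$. Its transvections send $e_p$ to $e_p+tu$ and, if $r<n$, send $e_{r+1}$ to $e_{r+1}-tu$. They fix the other basis vectors. Since $e_{r+1}$ comes after position $i+1$, they preserve the $i$-pencil of $F$. They are transitive on the complement of the point $F_{i-1}+\kk e_r$.

This point is not in the orbit of $F_{i-1}+\kk e_p$. Indeed, after adjoining $e_0$ when $p$ is odd, $\omega$ has rank at least $2\lceil p/2\rceil$ on $F_{i-1}+\kk e_p$ and smaller rank on $F_{i-1}+\kk e_r$. So one of $O_\psi$ and $O_{s_i\psi}$ meets the pencil in a point, and the other meets it in the complement. Thus $t_i$ sends the first class to the second, and $t_i^2=1$ gives the reverse.

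Next consider $O_{s_{j+1}\psi_0}$, which meets $\Fl_{[j]}$ in $A_2$. By \eqref{e:pencils}, a $j$-pencil meets it in the complement of two points, and these lie in two other distinct orbits. So $\pi_{j*}[s_{j+1}\psi_0]=0$, and $t_j$ negates $[s_{j+1}\psi_0]=t_{j+1}[\psi_0]$. Hence each transposition $(j,j+2)$ negates $[\psi_0]$.

Finally, suppose $\psi_i=\psi_{i+1}$. Write $\psi=w\psi_0$, where $w$ is a product of swaps of adjacent unequal letters. Then $[\psi]=w[\psi_0]$, and $w^{-1}s_iw$ has the form $(j,j+2)$.
\end{proof}

\subsection{Perversity}
Let $\Fl^{(m)}\subset\Fl$ be the open set where $F_j$ is nondegenerate for all $j\ge m$. It is a union of $i$-pencils for each $i<m$, and $\Fl^{(0)}=O$. Let $\pr_1,\pr_2$ be the projections from the variety of pairs of distinct flags in a common $i$-pencil. With all functors derived, put
\[ \Delta_i=\pr_{1!}\pr_2^*[1],\qquad\nabla_i=\pr_{1*}\pr_2^*[1]. \]
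Adding back the diagonal gives distinguished triangles
\begin{equation}\label{e:triangles}
\Delta_i\cF[-1]\to\pi_i^*\pi_{i*}\cF\to\cF\to,\qquad
\cF[-2](-1)\to\pi_i^*\pi_{i*}\cF\to\nabla_i\cF[-1]\to.
\end{equation}
So $\nabla_i$ acts as $-t_i$ on the Grothendieck group, and as $-qT_i^{-1}$ on Frobenius trace functions.

Let $\nabla_w$ be the composite of the $\nabla_i$ along a reduced word for $w$. By smooth base change, it is the functor $\pr_{1*}\pr_2^*[\ell(w)]$ for pairs of flags in the corresponding relative position, so it does not depend on the word. Call a complex $\cF$ on $\Fl^{(m)}$ \emph{admissible} if $\nabla_w\cF$ is perverse for all $w\in S_m$.

We use Artin vanishing \cite[Section 4.1]{BBD}. For an affine morphism $g$, the functor $g_*$ preserves ${}^pD^{\le0}$ and $g_!$ preserves ${}^pD^{\ge0}$. For an affine open embedding, both preserve perverse sheaves.

\begin{lem}\label{l:admissible}
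Let $\cF$ be admissible on $\Fl^{(m)}$.
\begin{enumerate}
\item For $1\le i\le m$, the restriction of $\nabla_{m-1}\cdots\nabla_i\cF$ to $\Fl^{(m-1)}$ is admissible.
\item If $m<n$ and $j:\Fl^{(m)}\to\Fl^{(m+1)}$ is the inclusion, then $j_!\cF$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $w\,s_{m-1}\cdots s_i$ is a reduced product for $w\in S_{m-1}$.

For (2), note that $j$ is an affine open embedding, and that $j_!$ commutes with $\nabla_i$ for $i<m$ by \eqref{e:triangles}. Each element of $S_{m+1}\setminus S_m$ is a reduced product $s_i\cdots s_m\,w$ with $w\in S_m$. So it suffices to show that $\nabla_i\cdots\nabla_m\,j_!\cG$ is perverse whenever $\cG$ is. It lies in ${}^pD^{\le0}$, because each $\pr_1$ is affine.

For the other inequality, let $C$ be the variety of pairs $F\xrightarrow{i,m+1}F'$ in $\Fl^{(m+1)}$. Sending $(F,F')$ to $(F,F'_m)$ gives an open embedding
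\[ a:C\to C':=\{(F,S)\mid F\in\Fl^{(m+1)},\ F_{i-1}\subset S\subset F_{m+1},\ \dim S=m\}, \]
whose complement is the divisor $\{F_i\subset S\}$. Hence $\mathcal K=a_*\pr_2^*j_!\cG[m+1-i]$ is perverse. Our complex is $p_*\mathcal K$, where $p:C'\to\Fl^{(m+1)}$ is the projective bundle $(F,S)\mapsto F$.

We claim that the stalks of $\mathcal K$ vanish wherever $S$ is degenerate. Let $\overline C$ be the closure of $C$ in $\Fl^{(m+1)}\times\Fl^{(m+1)}$. The pair $(\overline C,C)$ is a locally trivial fibration over the second factor. By the K\"unneth formula, the direct image of $\pr_2^*j_!\cG$ from $C$ to $\overline C$ has zero stalks wherever $F'_m$ is degenerate. Since $a$ factors through the proper map $\overline C\to C'$, the claim follows by proper base change.

So $p_*\mathcal K$ is the direct image with compact supports of the restriction of $\mathcal K$ to the locus where $S$ is nondegenerate. This locus is affine over $\Fl^{(m+1)}$, being the nonvanishing set of a section of a relatively ample line bundle. Therefore $p_*\mathcal K\in{}^pD^{\ge0}$.
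\end{proof}

\subsection{Proof of Proposition \ref{p:negative}}\label{s:negative}
Read the endpoints of $\sigma$ from left to right. At each stage we attach a complex $\cF$ on $\Fl^{(m)}$, where $m$ is the number of open strands. We start with the constant perverse sheaf on $O$. At a left endpoint we apply $j_!$. At the right endpoint $b_k$ we apply $\nabla_{h_k-1}\cdots\nabla_{i_k}$ and restrict to $\Fl^{(h_k-1)}$. By Lemma~\ref{l:admissible}, $\cF$ is always admissible. Up to a nonzero scalar, its trace function, extended by zero, is the function $f$ obtained from $\mathbf 1_O$ by applying the operators $E_{h_k-1}X_k$ encountered so far.

Label the open strands by their left endpoints. A \emph{word} $u=u_1\cdots u_m$ is an ordering of the labels. If $u$ arises from the increasing word by the permutation $w$ of positions, put $f_u=\overline T_wf$. Thus
\[ f_{s_iu}=T_i^{-1}f_u\qquad\text{whenever }u_i<u_{i+1}. \]
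These functions are $K(\FF_q)$-invariant. Let $\psi(u)$ be the list of parities of $u_1,\dots,u_m,m+1,\dots,n$.

\begin{lem}\label{l:support}
If a strand that has already ended has endpoints of equal parity, then $\cF=0$ and $f=0$. Otherwise, $\psi(u)$ is a rearrangement of $\psi_0$, the sheaf $\nabla_w\cF$ has class $\pm[\psi(u)]$, and $f_u$ is supported on the closure of $O_{\psi(u)}$.
\end{lem}

\begin{proof}
A perverse sheaf whose class in the Grothendieck group is zero must vanish. Applying this on open subsets, we only need to compute the classes. By Lemma~\ref{l:K0}, it is enough to do so for one word at each stage.

After a left endpoint $a$, the new number $m$ of open strands satisfies $m\equiv a\pmod2$. So appending $a$ to a word does not change $\psi(u)$, just as $j_!$ does not change the class.

Just before the right endpoint of a strand $(a,b)$, we have $m\equiv b-1\pmod2$. The functors $\nabla_i$ move $a$ to the end of the increasing word, giving a word $u$. If $a\equiv m$, then $O_{\psi(u)}\subset\Fl^{(m-1)}$ and restriction keeps the class. If $a\not\equiv m$, then $O_{\psi(u)}$ misses $\Fl^{(m-1)}$ and the restriction has class zero.
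\end{proof}

This proves the proposition when $\sigma$ is not bipartite, so assume that it is. Call a word \emph{alternating} if $\psi(u)=\psi_0$. Give a pair of labels weight $-1$ if they have the same parity, and $q^{-1}$ otherwise. Let $\wt(u)$ be the product of the weights of the inversions of $u$.

\begin{lem}\label{l:ratio}
At each stage, the ratio $f_u(V_\bullet)/\wt(u)$ is the same for all alternating words $u$.
\end{lem}

\begin{proof}
It suffices to compare two alternating words that read $a\,b\,a'$ and $a'\,b\,a$ in positions $i,i+1,i+2$ and agree elsewhere, with $a<a'$. For any ordering of these three labels in these positions, denote the restriction of $f_u$ to $\Fl_{[i]}$ by that ordering in brackets. Each of the six functions is constant on the six orbits of Section~\ref{s:orbits}, and $V_\bullet\in A$. By Lemma~\ref{l:support}, it is supported on $\{z\in M_0\}$ if $b$ comes first, and on $\{z_0\in M\}$ if $b$ comes last.

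Write $T=T_i$ and $T'=T_{i+1}$. From \eqref{e:pencils} we read off two rules for an invariant function $g$.
\begin{itemize}
\item If $g$ is supported on $\{z\in M_0\}$, then $Tg$ vanishes on $A_1$ and $C_0$, and takes equal values on $A_2$ and $C_2$.
\item If $g$ is supported on $\{z_0\in M\}$, then $T'g$ vanishes on $A_2$ and $C_0$, and takes equal values on $A_1$ and $C_1$.
\end{itemize}

\textbf{Case 1:} $a<b<a'$. Here $[aba']=T[baa']=T'[aa'b]$. By the two rules, $[aba']$ is a multiple of $\mathbf 1_A$. Also $[a'ba]=T^{-1}T'^{-1}T^{-1}[aba']$. We have $T^{-1}\mathbf 1_A=\mathbf 1_{A_1}$, and by \eqref{e:inverse} the function $T'^{-1}\mathbf 1_{A_1}$ is $0$ on $A$ and $-q^{-1}$ on $A_1$. Hence $[a'ba](A)=-q^{-2}[aba'](A)$, which matches the ratio of the weights.

\textbf{Case 2:} $b<a<a'$. Put $g=[baa']$, which is supported on $A_1\cup C_0\cup C_1$. By \eqref{e:inverse}, the values of $[aba']=T^{-1}g$ on $A$, $A_2$, $A_1$, $C_1$ are
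\[ q^{-1}g(A_1),\qquad q^{-1}g(C_0),\qquad q^{-1}(1-q)\,g(A_1),\qquad q^{-1}g(C_1). \]
Since also $[aba']=T'[aa'b]$, the second rule gives $g(C_0)=0$ and $g(C_1)=(1-q)g(A_1)$. So $g$ sums to zero on every $(i+1)$-pencil, and $T'^{-1}g=-g$. Hence $[a'ba]=T^{-1}T'^{-1}g=-[aba']$, which again matches the ratio of the weights.

\textbf{Case 3:} $a<a'<b$. This is Case 2 with $(T,A_1,C_1)$ and $(T',A_2,C_2)$ exchanged.
\end{proof}

Let $\gamma$ be the common ratio in Lemma~\ref{l:ratio}. Initially $\gamma=1$. At a left endpoint $a$, passing from an alternating word $u$ to $ua$ changes neither the function nor the weight, so $\gamma$ is unchanged. At the right endpoint of the strand labelled $a$, the new function $f_u$ is $E_{m-1}$ applied to the old function $f_{ua}$. So $\gamma$ is multiplied by $\wt(ua)/\wt(u)$. This is the product of the weights of the pairs $\{a,a'\}$ with $a'>a$ open, that is, of the crossings of this strand with strands that end later. At the end,
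\[ \langle X_1,\dots,X_n\rangle=\gamma=(-1)^{d(\sigma)}q^{d(\sigma)-c(\sigma)}. \]
This proves Proposition~\ref{p:negative}.\qed

\subsection{Consequences for cohomology}

\begin{proof}[Proof of Theorem \ref{Main}.3 (Hodge Type, Euler Characteristic)]
Katz's theorem \cite{Katz} says that if a separated scheme of finite type over $\mathbb Z$ has $N(q)$ points over every $\FF_q$, for a polynomial $N$, then its complex points have Hodge--Deligne polynomial $N(uv)$. Applied to $\{f_\tau\ne0\}$, it shows that the Euler characteristic of $\Xo_\tau$ is $N_\tau(1)$. This is $(-1)^{d(\tau)}$ if $\tau$ is bipartite and $0$ otherwise. In a bipartite pairing, each strand crosses an even number of others. Summing over the strands with odd left endpoint shows that $c(\tau)-d(\tau)$ is even.

For the Hodge type, carry out the construction of Section~\ref{s:negative} over $\CC$ with mixed Hodge modules \cite{Saito}. Lemmas~\ref{l:K0} and~\ref{l:admissible}, and the statements about sheaves in Lemma~\ref{l:support}, hold with the same proofs. At each stage, let $\mathcal T$ be the triangulated category generated by the Tate twists of all $\nabla_w\cF$, as $w$ and $\sigma$ vary. Extension by zero and restriction send generators to generators for the next stage.

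The category $\mathcal T$ is also stable under $\Delta_i$ for $i<m$. Indeed, its generators come in pairs $\cG,\nabla_i\cG$. By \eqref{e:triangles}, the twists of such a pair generate the same category as the twists of $\cG$ and $\pi_i^*\pi_{i*}\cG$, and that category is stable under $\pi_i^*\pi_{i*}$.

So the construction for $\tau$, with each $\nabla_i$ replaced by $\Delta_i$, ends with an object of $\mathcal T$. By Proposition~\ref{p:gallery} and translation by $K$, its stalk at $V_\bullet$ is a shift of $H_c^*(\Xo_\tau)$. The final generators are $K$-equivariant perverse sheaves on $O$ with class $0$ or $\pm[\psi_0]$. Their stalks have total dimension at most one, so they are of Tate type. Hence $H_c^*(\Xo_\tau)$ is of Hodge--Tate type, and so is $H^*(\Xo_\tau)$ by Poincar\'e duality.
\end{proof}

\section{Tangent Spaces and Regularity in Codimension Two}

From now on $\kk=\CC$. Let $B\subset GL(V)$ be the stabilizer of $V_\bullet$. By Section~\ref{s:type}, the $B$-orbits $\cX_\theta$ on the smooth variety $\cX$ are indexed by oriented pairings. The orbit $\cX_\theta$ contains the point $x_\theta$ given by \eqref{e:normal} with $u_i=e_i$.

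\begin{prop}\label{p:smooth}
The action map $B\times\chi_n\to\cX$ is smooth. For a pairing $\tau$, the preimages of $\cX_\tau$ and of its closure $\overline{\cX}_\tau$ are $B\times\Xo_\tau$ and $B\times\chi_\tau$.
\end{prop}

\begin{proof}
Consider the tuples $(L,\varphi,\omega',y')$ in which $(L,\varphi)\in\cX$, the form $\omega'$ is alternating, vanishes on $L$, and induces $\varphi$, and $y'$ is a linear form killing $L$. They form an affine space bundle over $\cX$. Inside it, take the open set where $V_\bullet$ is nondegenerate for $(\omega',y')$. By Lemma~\ref{l:rigid}, $B$ acts simply transitively on such pairs $(\omega',y')$. So this open set is isomorphic to $B\times\chi_n$, and its projection to $\cX$ is the action map. Smooth maps are open, so taking preimages commutes with taking closures. Now apply Theorem~\ref{t:SSS}.
\end{proof}

We next construct a slice at $x_\sigma$, for a pairing $\sigma$ with strands $\alpha=(a_\alpha,b_\alpha)$. Near $x_\sigma$, the variety $\cX$ has coordinates $\xi_{\alpha\beta}$ and $\eta_{\alpha\beta}$, where $L$ has basis
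\[ v_\beta=e_{b_\beta}+\sum_\alpha\xi_{\alpha\beta}e_{a_\alpha},\qquad\text{and}\qquad\varphi(e_{a_\alpha},v_\beta)=\delta_{\alpha\beta}+\eta_{\alpha\beta}. \]
Elementary matrices in $B$ move $x_\sigma$ in the direction $\xi_{\alpha\beta}$ if $a_\alpha<b_\beta$, and in the direction $\eta_{\alpha\beta}$ if $a_\beta\le a_\alpha$ or $b_\alpha\le b_\beta$. Let $\Sigma\subset\cX$ be the affine space on which all of these coordinates vanish. Then $B\times\Sigma\to\cX$ is smooth at $(1,x_\sigma)$.

The space $\Sigma$ has one coordinate for each noncrossing pair of strands. It is $\xi_{\alpha\beta}$ if $\beta$ lies to the left of $\alpha$, and $\eta_{\alpha\beta}$ if $\beta$ is nested in $\alpha$. Away from the origin, the corresponding axis has type $\sigma^{\alpha\beta}$.

Let $T=(\CC^*)^n$ scale $e_{a_\alpha}$ by $t_\alpha$ and $e_{b_\alpha}$ by $t_\alpha^{-1}$. It preserves $\Sigma$, scaling $\xi_{\alpha\beta}$ by $t_\alpha t_\beta$ and $\eta_{\alpha\beta}$ by $t_\beta/t_\alpha$. No two of these weights are proportional. All are positive on the subgroup $t_\alpha=t^{2n-b_\alpha+a_\alpha}$, so the origin is an attractive fixed point.

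\begin{lem}\label{l:tangent}
Let $\sigma\le\tau$ and $Y=\Sigma\cap\overline{\cX}_\tau$. The tangent space of $Y$ at the origin is the span of the axes $\{\alpha,\beta\}$ with $\sigma^{\alpha\beta}\le\tau$. These are exactly the axes contained in $Y$.
\end{lem}

\begin{proof}
The second statement follows from Proposition~\ref{p:smooth}. The tangent space is $T$-stable, so it is spanned by axes. We must show that an axis with $\sigma^{\alpha\beta}\not\le\tau$ is not tangent to $Y$.

Passing from $\sigma$ to $\sigma^{\alpha\beta}$ lowers $r_{ij}$ by one if one of the two strands lies inside $[i,j]$ and the other has no endpoint there. Otherwise it leaves $r_{ij}$ unchanged. By \eqref{e:order}, there is an interval of the first kind with $r_{ij}(\sigma)=r_{ij}(\tau)$. Call the inside strand $\gamma$, and write $(a,b)$ for the other one.

Consider the natural map of vector bundles $\Lambda:L\to V/V_j\oplus V_{i-1}^*$ on $\cX$, whose second component is given by $\varphi$. On $Y$, its kernel has dimension at least $r_{ij}(\tau)$, with equality at the origin. So the derivative of $\Lambda$ along a tangent vector to $Y$ maps $\ker\Lambda(0)$ into the image of $\Lambda(0)$. The kernel contains $v_\gamma$. The image is spanned by the vectors $(e_{b_\delta},e_{a_\delta}^*)$, as $\delta$ runs over the strands of $\sigma$. Along our axis, the derivative of $\Lambda v_\gamma$ is
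\[ (0,e_a^*)\ \text{ if }a<i\le j<b,\qquad(e_a,0)\ \text{ if }j<a,\qquad(0,-e_b^*)\ \text{ if }b<i. \]
None of these lies in the image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.4 (Tangent Spaces)]
Smooth morphisms preserve the difference between the dimension of the tangent space and the local dimension, and they preserve and reflect rational smoothness. By Proposition~\ref{p:smooth}, we may therefore compare $\chi_\tau$ at $L$ with $Y$ at the origin. Comparing codimensions shows that $Y$ has dimension $c(\tau)-c(\sigma)$ there, and its tangent space has dimension $e(\sigma,\tau)$ by Lemma~\ref{l:tangent}. This gives the dimension formula and the criterion for smoothness.

If a $T$-variety $Y$ is rationally smooth at an attractive fixed point, then its dimension there is the sum of the local dimensions of $Y^{T'}$ over all subtori $T'$ of codimension one \cite[Section 1]{Brion}. In our case each $Y^{T'}$ is an axis or the origin, so the sum is $e(\sigma,\tau)$. Thus rational smoothness implies smoothness.
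\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.5 (R2)]
In passing from $\sigma$ to $\sigma^{\alpha\beta}$, each of the other strands gains zero or two crossings. So $c(\sigma^{\alpha\beta})-c(\sigma)$ is positive and odd. If $c(\tau)-c(\sigma)\le2$, it follows that $e(\sigma,\tau)$ counts the elements of $[\sigma,\tau]$ that cover $\sigma$. Since intervals of length two have four elements, this number is $c(\tau)-c(\sigma)$. Hence $\chi_\tau$ is smooth along $\Xo_\sigma$.

For the second statement, take
\[ \tau=(1,4),(2,6),(3,7),(5,8),\qquad\sigma=(1,3),(2,4),(5,7),(6,8). \]
By \eqref{e:order}, a pairing on $[8]$ lies below $\tau$ exactly when it has a strand inside $[1,4]$. So $e(\sigma,\tau)=4$, while $c(\tau)-c(\sigma)=3$. For $n>4$, add the strands $(9,10),\dots,(2n-1,2n)$ to both pairings.
\end{proof}

\section{Intersection Cohomology}\label{s:IH}

\begin{lem}\label{l:pencil}
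Let $\theta$ be an oriented pairing with $c(s_i\theta)>c(\theta)$. Then $x_\theta$ has type $s_i\theta$ relative to every flag other than $V_\bullet$ in the $i$-pencil of $V_\bullet$.
\end{lem}

\begin{proof}
This is clear for the flag obtained by exchanging $e_i$ and $e_{i+1}$. So it suffices to find a subgroup of $B$ that fixes $x_\theta$ and is transitive on the flags in question. If $i$ is a head and $i+1$ is a tail, use $e_{i+1}\mapsto e_{i+1}+te_i$. Otherwise, $i$ and $i+1$ are the two tails or the two heads of arrows with $a_\alpha<a_\beta$ and $b_\beta<b_\alpha$. In that case use $e_{a_\beta}\mapsto e_{a_\beta}+te_{a_\alpha}$ together with $e_{b_\alpha}\mapsto e_{b_\alpha}-te_{b_\beta}$.
\end{proof}

Let $B_i\supset B$ be the stabilizer of the $i$-pencil of $V_\bullet$. The lemma says that the action map $B_i\times^B\cX_\theta\to\cX_\theta\sqcup\cX_{s_i\theta}$ is bijective. In particular, $\dim\cX_\theta-c(\theta)$ is constant, and $\cX_{\theta_0}$ is closed. The stabilizer of $x_\theta$ in $B$ is connected, being an extension of an intersection of two Borel subgroups of $GL(L)$ by a vector space. So $B$-equivariant local systems on orbits are trivial.

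\begin{proof}[Proof of Theorem \ref{Main}.6 (Intersection Cohomology)]
For an oriented pairing $\tau$, let $IC_\tau$ be the intersection complex of $\overline{\cX}_\tau$, as a complex of mixed Hodge modules normalized to be $\QQ$ on $\cX_\tau$. We prove by induction on $c(\tau)$ that its stalk along $\cX_\sigma$ vanishes in odd degrees, has Hodge type $(j,j)$ in degree $2j$, and has Poincar\'e polynomial $P_{\sigma,\tau}$. This is clear for $\tau=\theta_0$.

Suppose $s=s_i$ lowers $\tau$. The map $B_i\times^B\overline{\cX}_{s\tau}\to\overline{\cX}_\tau$ is projective and birational. Let $\mathcal K$ be the direct image of the intersection complex of the source. By Lemma~\ref{l:pencil}, its stalk along $\cX_\sigma$ is the hypercohomology of a complex on $\PP^1$. At one point, this complex has the stalk of $IC_{s\tau}$ along $\cX_{\sigma^-}$. On the complementary affine line, its cohomology sheaves are constant, with the stalk of $IC_{s\tau}$ along $\cX_{\sigma^+}$. Both contributions lie in even degrees. So the stalk of $\mathcal K$ has the required parity and Hodge types, and its Poincar\'e polynomial is $Q_\sigma$.

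Since $\sigma^+\ne s\tau$, the support conditions for $IC_{s\tau}$ give $\deg Q_\sigma\le(c(\tau)-c(\sigma))/2$. Being self-dual, $\mathcal K[\dim\cX_\tau]$ is therefore perverse. By the decomposition theorem \cite{BBD,Saito}, $\mathcal K$ is the direct sum of $IC_\tau$ and Tate twists of complexes $IC_\rho[c(\rho)-c(\tau)]$ with $c(\rho)<c(\tau)$. The multiplicity of $\rho$ is the dimension of the stalk of $\mathcal K$ along $\cX_\rho$ in degree $c(\tau)-c(\rho)$, which is $\mu_\rho$. This is the recursion \eqref{e:P}, and the induction is complete.

Now let $\tau$ be a pairing. By Proposition~\ref{p:smooth}, the intersection complex of $\chi_\tau$ is the pullback of $IC_\tau$. This proves the local statement. It also shows that on each $\Xo_\sigma$, the cohomology sheaf in degree $2j$ is a sum of copies of $\QQ(-j)$. By additivity over the strata and Katz's theorem, the Hodge--Deligne polynomial of $IH^*(\chi_\tau)$ is $\sum_{\sigma\le\tau}N_\sigma(uv)P_{\sigma,\tau}(uv)$. Since $\chi_\tau$ is projective, $IH^k(\chi_\tau)$ is pure of weight $k$. So different degrees do not cancel, and the global statement follows.
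\end{proof}

\begin{eg}
Let $\sigma<\tau$ be the pairings on $[8]$ from the proof of Theorem~\ref{Main}.5. The fivefold $\chi_\tau$ has $1+q+q^2+2q^3+2q^4+q^5$ points. Its singular locus is $\chi_\sigma$, which has $(1+q)^2$ points, and $P_{\rho,\tau}=1+q$ for all $\rho\le\sigma$. Adding $q(1+q)^2$ to the point count gives
\[ \sum_j\dim IH^{2j}(\chi_\tau)\,q^j=1+2q+3q^2+3q^3+2q^4+q^5, \]
in agreement with Poincar\'e duality.
\end{eg}

\section{Open Problems}

\subsection{Betti numbers of open electroid varieties}
Theorem~\ref{Main} determines the Hodge--Deligne polynomial of $\Xo_\tau$, but not its individual Betti numbers. For open positroid varieties, Galashin and Lam \cite{GL} express the torus-equivariant cohomology through the Khovanov--Rozansky homology of a link.

\begin{prob}
Compute the mixed Hodge numbers of $\Xo_\tau$, and interpret $N_\tau(q)$ in terms of links.
\end{prob}

\subsection{Generic singularities}
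Theorem~\ref{Main}.4 decides whether any given stratum lies in the singular locus of $\chi_\tau$. We have not found a direct description of the maximal singular strata.

\begin{prob}
Describe the irreducible components of the singular locus of $\chi_\tau$ by patterns in $\tau$. Is the slice $Y$ at the generic point of a component always a quadric cone or a cone of matrices of rank at most one?
\end{prob}

\end{document}
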